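\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{A}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Row sequences and non-polar singularities]
{A Montessus de Ballore theorem for non-polar singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Montessus de Ballore theorem, Hermite-Pad\'e approximation,
row sequences, spurious poles, Baker--Graves-Morris conjecture}

\subjclass[2020]{Primary 41A21, 41A28; Secondary 30B40, 30E10}

\begin{abstract}
We describe the poles of row sequences of Pad\'e and Hermite-Pad\'e
approximants when the singularities that govern them need not be poles.
Consider a system of $d$ functions whose singularities are isolated, of
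any kind, with at most $\kappa$ of them on one circle. We prove that,
along a set of indices of density one, all but $d(\kappa-1)$ zeros of the
common denominator approach singularities of the system. This bound is
independent of the row. For Pad\'e approximants it holds along a
subsequence as soon as the boundary of the disk of meromorphy contains
finitely many singular points, isolated or not. It follows that the
conjecture of Baker and Graves-Morris, which fails for three singular
points, is true for one or two.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbf f=(f_1,\dots,f_d)$ be a system of power series that converge
near the origin. The $n$-th Taylor coefficient of a series $g$ is written
$[g]_n$. For $m\in\mathbb Z_+$, $D_m(g)$ stands for the largest disk
centered at $0$ in which $g$ is meromorphic with at most $m$ poles,
$R_m(g)$ for its radius, and $\mathcal Q_m(g)$ for the monic polynomial
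whose zeros are those poles. Zeros and poles are always counted with
multiplicity.

\begin{defi}\label{defHP}
Fix $\mathbf m=(m_1,\dots,m_d)\in\mathbb N^d$ and put
$|\mathbf m|=m_1+\dots+m_d$. For $n\ge|\mathbf m|$, an $(n,\mathbf m)$
Hermite-Pad\'e approximant of $\mathbf f$ is a vector
$(P_{n,1},\dots,P_{n,d})/Q_n$, where $Q_n\not\equiv0$ and the $P_{n,j}$ are
polynomials such that
\begin{itemize}
\item[a.1)] $\deg Q_n\le|\mathbf m|$ and $\deg P_{n,j}\le n-m_j$,
$j=1,\dots,d$,
\item[a.2)] $Q_nf_j-P_{n,j}=O(z^{n+1})$, $j=1,\dots,d$.
\end{itemize}
\end{defi}

Any solution is allowed. We do not cancel common factors, and we scale
$Q_n$ so that its coefficient norm is $1$. A row sequence is obtained by
keeping $\mathbf m$ fixed and letting $n$ grow. For $d=1$ we write $f$, $m$,
$P_n$, and recover the $m$-th row of the Pad\'e table. Let $V$ be the space
of polynomial combinations
\begin{equation}\label{comb}
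g=\sum_{j=1}^d p_jf_j,\qquad \deg p_j<m_j .
\end{equation}
A combination is nontrivial if some $p_j\not\equiv 0$. By a.1) and a.2),
\begin{equation}\label{orth}
[Q_ng]_n=0,\qquad g\in V .
\end{equation}

Montessus de Ballore \cite{Mon} showed that, if $f$ has $m$ poles in
$D_m(f)$, the zeros of $Q_n$ converge to them. Gonchar \cite{Gon} proved
the converse when the rate is geometric, and Graves-Morris and Saff
\cite{GS} carried the direct statement over to systems. The final form of
this theory is due to Cacoq, de la Calle Ysern, and L\'opez Lagomasino
\cite{CCL}. They call $\xi\ne0$ a system pole of order $\tau$ if $\tau$ is
the largest integer such that, for every $s=1,\dots,\tau$, some $g\in V$
is holomorphic on $\{|z|\le|\xi|\}$ apart from a pole of order $s$ at
$\xi$.

\begin{A}[\cite{CCL}]
The following assertions are equivalent.
\begin{itemize}
\item[a)] The orders of the system poles add up to $|\mathbf m|$.
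\item[b)] For large $n$, $Q_n$ is unique up to a constant factor and, once
made monic, it converges with geometric rate to a polynomial of degree
$|\mathbf m|$ that does not vanish at $0$.
\end{itemize}
In that case the zeros of the limit are the system poles.
\end{A}

A single system pole also attracts as many zeros as its order \cite{LZ}.
These results say nothing about the remaining zeros when a branch point or
an essential singularity is met before enough poles have been found. The
common expectation is that those zeros mark the non-polar singularities.
In the inverse direction this is supported by Fabry's ratio theorem and
by its extension to rows, due to Suetin \cite{Sue}: if all the poles of a
row have finite nonzero limits, the limits are singular points.

The direct results that we know are of two kinds. The first assumes a
prescribed type of singularity, so that the coefficients have an
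asymptotic expansion; see Wilson \cite{Wil} for non-polar singularities,
and Sidi \cite{Sid} and Adukov \cite{Adu} for several poles on the boundary
of $D_m(f)$. The second admits more general singularities but is confined
to $m=1$ and one singular point; these are the converses of Fabry's theorem
that go back to P\'olya \cite{Pol} and to Macintyre and Wilson \cite{MW}.
For a general function, Baker and Graves-Morris \cite{BGM} conjectured that
some subsequence of the $m$-th row converges locally uniformly in $D_m(f)$
minus the poles of $f$. This is true for $m=1$ \cite{Bea}. Buslaev,
Gonchar, and Suetin \cite{BGS} showed that it is true in a smaller disk,
depending on $m$, and that it is false for $m=2$ and
\begin{equation}\label{BGSex}
f(z)=\frac{1+\sqrt[3]{2}\,z}{1-z^3}.
\end{equation}

Our aim is a direct theorem for every row, with no hypothesis on the type
or the strength of the singularities. Two examples show what form it can
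take. First, by Wigert's theorem (see \cite{Bie}), the only singular point
of $f=\sum\cos(\sqrt n)\,z^n$ is $z=1$. For $m=1$ the zero of $Q_n$ is
$\cos\sqrt{n-1}/\cos\sqrt n$, which is negative infinitely often. Hence
some indices must be discarded. Second, let
$f=\sum_{i=1}^k(1-z/\xi_i)^{-1}$ with distinct points $\xi_i$ on the unit
circle, and let $m=k-1$. Then \eqref{orth} gives
\begin{equation}\label{ratex}
Q_n(\xi_i)=\lambda_n\,\xi_i^{\,n}\prod_{l\ne i}(\xi_i-\xi_l)^{-1},
\qquad i=1,\dots,k,
\end{equation}
and $|\lambda_n|$ is bounded below because $Q_n$ has norm $1$. Hence no
zero of $Q_n$ approaches a singular point, and $k-1$ spurious zeros must be
allowed. We will see that these are the only two obstructions.

Let $\xi$ be a singular point of $g$ on its circle of convergence. We call
it \emph{isolated} if, in some punctured disk around $\xi$, $g$ can be
continued along every path that starts in $D_0(g)$. The continuation may
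have any number of branches and any growth. For $\rho>0$, put
\[
V_\rho=\{g\in V: R_0(g)\ge\rho\},\qquad V_\rho^+=\{g\in V:R_0(g)>\rho\}.
\]
The first notion in the next definition comes from \cite{Lop}.

\begin{defi}\label{defsing}
A point $\xi$ is a system singularity if it is a singular point of some
$g\in V$ with $R_0(g)=|\xi|$. Its order is
$\tau(\xi)=\dim V_\xi-\dim V_{|\xi|}^+\ge0$, where $V_\xi$ consists of the
functions in $V_{|\xi|}$ that are regular at all points of
$\{|z|=|\xi|\}$ except possibly $\xi$. The circle $\{|z|=\rho\}$ is
resolved if
\[
\sum_{|\xi|=\rho}\tau(\xi)=\dim V_\rho-\dim V_\rho^+ .
\]
\end{defi}

A system pole of order $\tau$ has $\tau(\xi)\ge\tau$. A circle that carries
only one system singularity is resolved. Let $\kappa$ be the largest
number of system singularities on a circle that is not resolved, and let
$\kappa=1$ if there is no such circle. A set $\Lambda\subset\mathbb N$ has
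density one if $\#(\Lambda\cap[1,N])/N\to1$. Here is our main result.

\begin{thm}\label{main}
Assume that every nontrivial combination \eqref{comb} has a finite radius
of convergence and only isolated singular points on its circle of
convergence. Then there is a set $\Lambda$ of density one such that every
limit point $Q$ of $\{Q_n\}_{n\in\Lambda}$ has the following properties.
\begin{itemize}
\item[a)] Each system singularity $\xi$ is a zero of $Q$ of multiplicity
at least $\tau(\xi)$.
\item[b)] At least $|\mathbf m|-d(\kappa-1)$ zeros of $Q$ are system
singularities.
\end{itemize}
In particular, suppose that $\sum_\xi\tau(\xi)=|\mathbf m|$, as happens
when the system singularities have distinct moduli. Then, for large
$n\in\Lambda$, $Q_n$ is unique up to a constant factor and, once made
monic,
\[
\lim_{n\in\Lambda}Q_n(z)=\prod_\xi(z-\xi)^{\tau(\xi)} .
\]
\end{thm}

The theorem covers algebraic functions, solutions of linear differential
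equations with polynomial coefficients, and single-valued functions with
finitely many singular points, provided that no nontrivial combination is
entire. For instance, the system
\[
f_1=\sqrt{1-z}+e^{1/(2-z)},\qquad f_2=\sqrt{1-z},\qquad\mathbf m=(1,1),
\]
has no system poles, and its monic denominators tend to $(z-1)(z-2)$ along
a set of density one.

For Pad\'e approximants the singular points need not be isolated, and the
spurious zeros can be identified.

\begin{thm}\label{pade}
Assume that $R_m(f)<\infty$, that $f$ has $\nu<m$ poles in $D_m(f)$, and
that its singular points on the boundary of $D_m(f)$ form a set $\Sigma$ of
$k$ points. Then there is an infinite set $\Lambda$ such that every limit
point of $\{Q_n\}_{n\in\Lambda}$ has the form
\[
\mathcal Q_m(f)\,q\,T,\qquad \deg q=m-\nu-r,\quad \deg T\le r\le k-1,
\]
where all the zeros of $q$ lie in $\Sigma$. Moreover, there are constants
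$c_\xi$, at least $r+1$ of them nonzero, such that
\begin{equation}\label{model}
\sum_{\xi\in\Sigma}c_\xi\,\xi^jT(\xi)=0,\qquad 0\le j<r .
\end{equation}
If the points of $\Sigma$ are isolated singular points of
$\mathcal Q_m(f)f$, then $\Lambda$ can be taken of density one.
\end{thm}

Relations \eqref{model} are the Pad\'e equations in the $r$-th row of a
rational function with simple poles in $\Sigma$. Thus, however large $m$ is
and however complicated the singularities are, the spurious zeros are those
of a rational function of degree at most $k$. By \eqref{ratex}, the bound
$k-1$ is attained.

\begin{cor}\label{conv}
Under the assumptions of Theorem \ref{pade}, let $\Omega$ be $D_m(f)$ minus
the poles of $f$.
\begin{itemize}
\item[i)] If $\Sigma=\{\xi\}$, then along $\Lambda$ the monic denominators
tend to $\mathcal Q_m(f)\,(z-\xi)^{m-\nu}$ and, for each compact
$K\subset\Omega$,
\[
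\limsup_{n\in\Lambda}\|f-P_n/Q_n\|_K^{1/n}\le\|z\|_K/R_m(f).
\]
\item[ii)] If $k\le2$, a subsequence of the row converges to $f$ locally
uniformly in $\Omega$.
\item[iii)] For any $k$, a subsequence converges to $f$ locally uniformly
in $\Omega$ minus at most $k-1$ points.
\end{itemize}
\end{cor}

Here $\|\cdot\|_K$ is the sup norm on $K$. Part ii) is the conjecture of
Baker and Graves-Morris for functions with at most two singular points on
the boundary. Example \eqref{BGSex} has three.

The proofs use two classical devices: the interpolation of Taylor
coefficients by functions of exponential type (see \cite{Bie,MW,Pol}), and
limits of shifted coefficient sequences (see Agmon \cite{Agm} and Breuer
and Simon \cite{BS}). We take such limits for a whole space of functions at
once. In Section \ref{limits} we show that, for suitable indices, the limit
is a space of exponential polynomials invariant under differentiation. In
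Section \ref{simult} we deduce the results stated above.

\section{Limit spaces}\label{limits}

Let $\Sigma\subset\mathbb C\setminus\{0\}$ be finite. By
$\mathcal E(\Sigma)$ we mean the space of sequences
\[
v_s=\sum_{\xi\in\Sigma}p_\xi(s)\,\xi^{-s},\qquad s\in\mathbb Z,
\]
where the $p_\xi$ are polynomials, uniquely determined by $v$. Three
commuting operators act on it. The operator $\partial$ replaces each
$p_\xi$ by $p_\xi'$, the operator $M$ replaces it by $\xi p_\xi$, and $S$
is the shift $(Sv)_s=v_{s-1}$. Note that $S=Me^{-\partial}$.

In this section $\Sigma$ lies on a circle $\{|z|=\rho\}$, and $U$ is a space
with basis $g_1,\dots,g_\mu$ whose elements are holomorphic for $|z|<\rho$
and regular at all points of the circle outside $\Sigma$.

\begin{defi}\label{deflimit}
A subspace $W\subset\mathcal E(\Sigma)$ of dimension $\mu$ is a limit space
of $U$ along $\Lambda'\subset\mathbb N$ if for every $v\in W$ there are
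$h_n\in U$ such that
\[
\lim_{n\in\Lambda'}[h_n]_{n+s}=v_s,\qquad s\in\mathbb Z .
\]
An infinite set $\Lambda$ is admissible for $U$ if each infinite subset of
$\Lambda$ contains an infinite set along which $U$ has a limit space $W$
with $\partial W\subset W$.
\end{defi}

\begin{thm}\label{admissible}
The following assertions hold.
\begin{itemize}
\item[a)] There is an admissible set for $U$ if
\begin{equation}\label{caso}
\limsup_{n\to\infty}
\left|\det\big([g_j]_{n+s-1}\big)_{j,s=1}^{\mu}\right|^{1/n}=\rho^{-\mu}.
\end{equation}
\item[b)] There is an admissible set of density one if every nonzero
$g\in U$ has $R_0(g)=\rho$ and only isolated singular points on
$\{|z|=\rho\}$.
\end{itemize}
\end{thm}

We begin with an estimate of the logarithmic derivative for vector
functions. Identity \eqref{speed} below is familiar from the theory of
holomorphic curves.

\begin{lem}\label{slow}
Let $A$ be an operator of norm at most $a$ on a complex Hilbert space. Let
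$\omega(x)=e^{xA}\omega(0)$, $x\in\mathbb C$, with $\omega(0)\neq0$, and put
$u=\log\|\omega\|$. Then $u$ is subharmonic and Lipschitz with constant $a$.
Moreover, for each $\delta>0$ there is $\varepsilon=\varepsilon(\delta,a)>0$
with the following property. If $x_0\in\mathbb R$, $L\ge8$, and
\[
u(x)\le u(x_0)+\varepsilon L,\qquad |x-x_0|\le L,
\]
then $\|A\omega(n)\|>\delta\|\omega(n)\|$ for at most $\delta L$ integers
$n$ with $|n-x_0|\le L/8$.
\end{lem}

\begin{proof}
The Lipschitz bound follows from $\|e^{\pm yA}\|\le e^{a|y|}$.
Differentiation gives
\[
|\nabla u|=\frac{|\langle\omega',\omega\rangle|}{\|\omega\|^2},\qquad
\Delta u=2\,\frac{\|\omega'\|^2\|\omega\|^2
-|\langle\omega',\omega\rangle|^2}{\|\omega\|^4}\ge0 .
\]
Hence $\varphi=\|A\omega\|/\|\omega\|$ satisfies
\begin{equation}\label{speed}
\varphi^2=|\nabla u|^2+\tfrac12\Delta u .
\end{equation}
Since $A$ commutes with $e^{yA}$, we also have
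$\varphi(x+y)\ge e^{-2a|y|}\varphi(x)$.

Below, $C$ denotes absolute constants. In the disk $|x-x_0|<L$ write $u=H-G$,
where $H$ is the least harmonic majorant of $u$ and $G$ is the Green
potential of the Riesz measure $\Delta u/2\pi$. The functions
$u(x_0)+\varepsilon L-H$ and $G$ are nonnegative, and their sum at $x_0$ is
$\varepsilon L$. Therefore the part $\sigma$ of the Riesz measure that lies
in $|x-x_0|<L/2$ has mass $\|\sigma\|\le C\varepsilon L$. Apply Harnack's
inequality to $u(x_0)+\varepsilon L-H$ and to the Green potential of the
rest of the measure. Since the regular part of the Green function has
gradient at most $C/L$ in $|x-x_0|\le L/4$, we obtain
\begin{equation}\label{grad}
|\nabla u(x)|\le\left|\int\frac{d\sigma(y)}{x-y}\right|+C\varepsilon,
\qquad |x-x_0|\le L/4 .
\end{equation}

On any horizontal line, the modulus of this integral exceeds $\lambda>0$ on
a set of length at most $C\|\sigma\|/\lambda$. This is Kolmogorov's weak
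type inequality, and we recall the argument. Let $\sigma'$ be the part of
$\sigma$ below the line and let $\Phi(x)=i\int d\sigma'(y)/(x-y)$. Above
the line $\re\Phi\ge0$, so $\re\big(\Phi/(\Phi+\lambda)\big)$ is harmonic,
takes values in $[0,1]$, and is at least $1/2$ where $|\Phi|\ge\lambda$.
Poisson's formula at $x=it$, $t\to\infty$, shows that its integral over the
line is $\pi\|\sigma'\|/\lambda$. The part of $\sigma$ above the line is
treated in the same way.

Put $\lambda=\delta e^{-2a}/2$. If $\varphi(n)>\delta$, then
$\varphi>2\lambda$ on the unit square centered at $n$. By \eqref{speed}, at
each point of this square either $|\nabla u|>\lambda$ or
$\Delta u>\lambda^2$. If $C\varepsilon<\lambda/2$, the points of
$\{|x-x_0|\le L/4,\ |\im x|\le1/2\}$ at which one of these inequalities
holds form a set of area at most
$C\varepsilon L(\lambda^{-1}+\lambda^{-2})$. This is less than $\delta L$
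when $\varepsilon$ is small enough.
\end{proof}

After the substitution $z\mapsto\rho z$ we may assume that $\rho=1$. For
$g\in U$ and $\xi\in\Sigma$, define the entire function
\[
G_\xi(x)=\frac1{2\pi i}\int_\gamma g(\xi e^t)\,e^{-xt}\,dt ,
\]
where $\gamma$ is a path in $|t|\le1/2$, independent of $g$, that will be
chosen in a moment. Put
\[
J_g(x)=\big(G_\xi^{(p)}(x)\big)_{p\ge0,\ \xi\in\Sigma}\in
\mathcal H=\ell^2(\mathbb Z_+\times\Sigma).
\]
The vector $J_g(x)$ depends linearly on $g$, and $J_g(x)=e^{xB}J_g(0)$,
where $B$ is the backward shift in the index $p$. The path will be such
that, for some $c>0$,
\begin{equation}\label{repr}
[g]_n=\sum_{\xi\in\Sigma}\xi^{-n}G_\xi(n)+O(e^{-cn}),
\end{equation}
and such that for each $\varepsilon>0$ there is $\theta_\varepsilon>0$ with
\begin{equation}\label{growth}
\log\|J_g(x)\|\le\varepsilon|\im x|+o(|x|),\qquad
|\arg x|\le\theta_\varepsilon,\quad x\to\infty .
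\end{equation}

In case a), fix a small $\eta>0$ for which the arcs
$\{\xi e^{iy}:|y|\le\eta\}$ are disjoint. Let $\gamma$ be the polygonal
path through $c-i\eta$, $-c-i\eta$, $-c+i\eta$, $c+i\eta$, with $c>0$
small. Then \eqref{repr} is Cauchy's formula on the circle $|z|=e^c$,
indented around each $\xi$. Given $\varepsilon\in(0,\eta)$, there is
$c_\varepsilon\in(0,c)$ such that $g(\xi e^t)$ is holomorphic for
$\re t\le c_\varepsilon$, $\varepsilon\le|\im t|\le\eta$. Thus $\gamma$ can
be deformed so that each of its points satisfies either
$\re t\ge c_\varepsilon$, $|\im t|\le\eta$, or $\re t\ge-b$,
$|\im t|\le\varepsilon$, where $b>0$ is as small as we please. This gives
\eqref{growth} in the sector $\eta|\im x|\le c_\varepsilon\re x$.

In case b), fix $\eta\in(0,1/2)$ so small that every $g\in U$ is
holomorphic in $|z|\le e^\eta$ cut along the segments $[\xi,e^\eta\xi]$,
and $g(\xi e^t)$ can be continued along all paths in $0<|t|<2\eta$. We
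regard $g(\xi e^t)$ as a function on the Riemann surface of $\log t$, the
original branch being $\pi/2<\arg t<3\pi/2$. For $|\theta|\le\pi/4$, let
$\gamma_\theta$ start at $|t|=\eta$ on the ray $\arg t=2\pi-\theta$, follow
this ray towards $0$, turn clockwise along a small circle, and return to
$|t|=\eta$ along the ray $\arg t=-\theta$. Let $J_g^\theta$ be the
corresponding vector. We take $\gamma=\gamma_0$, so that $J_g=J_g^0$ and
\eqref{repr} holds with $c=\eta$. The small circle has arbitrary radius,
and hence
\begin{equation}\label{half}
\log\|J_g^\theta(x)\|\le o(|x|),\qquad|\arg x-\theta|\le\pi/2 .
\end{equation}
In particular, \eqref{growth} holds. The integrals over $\gamma_\theta$ and
$\gamma_0$ differ by integrals over two arcs of $|t|=\eta$, so
\begin{equation}\label{overlap}
\|J_g^\theta(x)-J_g(x)\|=O(e^{-\eta|x|/2}),\qquad|\arg x|\le\pi/12 .
\end{equation}

In both cases, write $J_j=J_{g_j}$ and
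\[
\omega_j(x)=J_1(x)\wedge\dots\wedge J_j(x),\qquad
u_j=\log\|\omega_j\|,\qquad j=1,\dots,\mu .
\]
The exterior power carries the usual norm, whose square on a product of
vectors is their Gram determinant. We have
$\omega_j(x)=e^{xB_j}\omega_j(0)$, where
\[
B_j(y_1\wedge\dots\wedge y_j)=\sum_{i=1}^j
y_1\wedge\dots\wedge By_i\wedge\dots\wedge y_j,\qquad\|B_j\|\le j .
\]
By \eqref{growth}, $\|J_i(n)\|\le e^{o(n)}$. Replacing the $i$-th factor of
$\omega_j(n)$ by $\sum_l c_lJ_l(n)$, we find that
\begin{equation}\label{cramer}
\max_{i\le j}|c_i|\le e^{o(n)-u_j(n)}\,\Big\|\sum_{l\le j}c_lJ_l(n)\Big\| .
\end{equation}

\begin{lem}\label{criterion}
Let $\Lambda$ be an infinite set along which $u_\mu(n)/n\to0$ and
\begin{equation}\label{stationary}
\|B_j\omega_j(n)\|/\|\omega_j(n)\|\to0,\qquad j=1,\dots,\mu .
\end{equation}
Then $\Lambda$ is admissible for $U$.
\end{lem}

\begin{proof}
For $n\in\Lambda$, let $y_1,\dots,y_\mu$ be obtained from
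$J_1(n),\dots,J_\mu(n)$ by Gram--Schmidt orthonormalization, and put
$Y_j=y_1\wedge\dots\wedge y_j$. Condition \eqref{stationary} says that
$B_jY_j\to0$. In particular $By_1\to0$, and for $j\ge2$
\[
Y_{j-1}\wedge By_j=B_jY_j-(B_{j-1}Y_{j-1})\wedge y_j\to0 .
\]
Thus the distance from $By_j$ to the span of $y_1,\dots,y_{j-1}$ tends to
$0$. By induction, $B^jy_j\to0$; that is, the part of $y_j$ with $p\ge j$
tends to $0$ in norm.

Consequently, any infinite subset of $\Lambda$ contains an infinite set
$\Lambda'$ along which each $y_j$ converges in norm and each $\xi^{-n}$
tends to a number $\lambda_\xi$ of modulus $1$. The limit of $y_j$ has the
form $\big(\pi_{j,\xi}^{(p)}(0)\big)_{p,\xi}$, where the $\pi_{j,\xi}$ are
polynomials. These limits are orthonormal and span a subspace that is
invariant under $B$. Hence the sequences
\[
v^{(j)}_s=\sum_{\xi\in\Sigma}\lambda_\xi\,\pi_{j,\xi}(s)\,\xi^{-s},
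\qquad j=1,\dots,\mu,
\]
span a $\partial$-invariant subspace of $\mathcal E(\Sigma)$ of dimension
$\mu$.

Let $h_{n,j}\in U$ be the function for which $J_{h_{n,j}}(n)=y_j$. By
\eqref{cramer}, its coordinates in the basis $g_1,\dots,g_\mu$ are at most
$e^{o(n)}$ in modulus. So \eqref{repr} yields, for fixed $s$,
\[
[h_{n,j}]_{n+s}=\sum_{\xi\in\Sigma}\xi^{-n-s}\,(e^{sB}y_j)_{0,\xi}
+O(e^{-cn+o(n)})\longrightarrow v_s^{(j)},\qquad n\in\Lambda'.
\qedhere
\]
\end{proof}

\begin{lem}\label{regular}
In case b), $u_j(x)/x\to0$ as $x\to+\infty$, for $j=1,\dots,\mu$.
\end{lem}

\begin{proof}
We use induction on $j$, with $u_0=0$. By \eqref{half},
$\limsup u_j(x)/x\le0$. Let us show first that equality holds.

Suppose that $\|\omega_j(n)\|\le e^{-bn}$ for some $b>0$ and all large $n$.
Let $\sum_{i<j}c_i(n)J_i(n)$ be the orthogonal projection of $J_j(n)$ onto
the span of $J_1(n),\dots,J_{j-1}(n)$. By the induction hypothesis,
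\[
\Big\|J_j(n)-\sum_{i<j}c_i(n)J_i(n)\Big\|
=\frac{\|\omega_j(n)\|}{\|\omega_{j-1}(n)\|}\le e^{-bn+o(n)} .
\]
Apply $e^B$ to the vector on the left and subtract the corresponding vector
for $n+1$. From \eqref{cramer}, with $j-1$ in place of $j$, we get
$|c_i(n+1)-c_i(n)|\le e^{-bn+o(n)}$. Thus $c_i(n)=c_i+O(e^{-bn+o(n)})$ with
constants $c_i$, and the nonzero function $g=g_j-\sum_{i<j}c_ig_i$ satisfies
$\|J_g(n)\|\le e^{-bn+o(n)}$. By \eqref{repr}, $R_0(g)>1$, against the
hypothesis. Therefore $\limsup u_j(x)/x=0$.

Now suppose that $\liminf u_j(x)/x<-\beta$, where $0<\beta<\eta/6$. Choose
$x_i\to\infty$ with $u_j(x_i)/x_i\to0$. Let $X_i$ be the first point to the
right of $x_i$ at which $u_j(X_i)=-\beta X_i$. Define $\omega^\pm$ like
$\omega_j$, using the paths $\gamma_{\pm\pi/4}$. By \eqref{half} and
\eqref{overlap},
\begin{equation}\label{close}
\|\omega^\pm(x)-\omega_j(x)\|\le e^{-\eta|x|/3},\qquad
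|\arg x|\le\pi/12,\quad |x|\text{ large}.
\end{equation}
In particular, $\omega^\pm\neq0$. By Lemma \ref{slow}, the functions
\[
X_i^{-1}u_j(X_i\zeta),\qquad X_i^{-1}\log\|\omega^\pm(X_i\zeta)\|
\]
are subharmonic and uniformly Lipschitz, and they tend to $0$ at $\zeta=0$.
Along a subsequence they converge locally uniformly to subharmonic
functions $\psi$ and $\psi^\pm$. By \eqref{half}, $\psi\le0$ for
$|\arg\zeta|<\pi/2$, and $\psi^\pm\le0$ for $|\arg\zeta\mp\pi/4|<\pi/2$.

Since $\psi(1)=-\beta$, the maximum principle gives $\psi<0$ in the right
half-plane. As $u_j(x_i)/X_i\to0$, this forces $x_i/X_i\to0$. The choice of
$X_i$ then implies that
\begin{equation}\label{lower}
\psi(\zeta)\ge-\beta\zeta,\qquad0<\zeta\le1 .
\end{equation}
By the Lipschitz bound, $\psi(\zeta)>-\eta|\zeta|/3$ when $0<|\zeta|\le1$
and $|\arg\zeta|$ is small enough. At those points \eqref{close} gives
$\psi^+=\psi=\psi^-$.

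Hence the function equal to $\psi^+$ for $\arg\zeta\ge0$ and to $\psi^-$ for
$\arg\zeta\le0$ is subharmonic and negative in the sector
$\{0<|\zeta|<1,\ |\arg\zeta|<3\pi/4\}$. The map $\zeta\mapsto\zeta^{2/3}$
takes this sector onto a half-disk. Hopf's lemma, applied in the half-disk,
shows that $\psi(\zeta)\le-b\,\zeta^{2/3}$ for some $b>0$ and all small
$\zeta>0$. This contradicts \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{admissible}]
a) By \eqref{repr}, $[g_j]_{n+s-1}$ differs by $O(e^{-cn})$ from the value
at $J_j(n)$ of a linear functional that does not depend on $j$ and whose
norm is bounded in $n$. So the determinant in \eqref{caso} is
$O(\|\omega_\mu(n)\|+e^{-cn+o(n)})$. Hence there are integers
$n_i\to\infty$ with $u_\mu(n_i)=o(n_i)$. Since
$\|\omega_\mu\|\le\|\omega_j\|\prod_{l>j}\|J_l\|$, we also have
$u_j(n_i)=o(n_i)$ for every $j$.

Fix $\delta\in(0,1/(8\mu))$ and let $\varepsilon=\varepsilon(\delta,\mu)$ be
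given by Lemma \ref{slow}. Apply \eqref{growth} with $\varepsilon/(2\mu)$ in
place of $\varepsilon$. It provides $b\in(0,\delta)$ such that, for large
$i$ and $L=bn_i$,
\[
u_j(x)\le u_j(n_i)+\varepsilon L,\qquad|x-n_i|\le L,\quad j=1,\dots,\mu .
\]
The interval $|n-n_i|\le L/8$ contains more than $\mu\delta L$ integers. By
Lemma \ref{slow}, one of them satisfies
$\|B_j\omega_j(n)\|\le\delta\|\omega_j(n)\|$ for all $j$. For this $n$, the
Lipschitz bound gives $u_\mu(n)\ge-\mu\delta n$ if $i$ is large. Letting
$\delta$ run through a sequence tending to $0$, we obtain a set $\Lambda$
to which Lemma \ref{criterion} applies.

b) By Lemma \ref{regular} and \eqref{half}, for every $\delta>0$ the
hypothesis of Lemma \ref{slow} holds for $\omega_j$ with $L=x_0/2$, as soon
as $x_0$ is large. It follows that, for each $\delta>0$, the integers $n$
with $\|B_j\omega_j(n)\|>\delta\|\omega_j(n)\|$ form a set of density zero.
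If $\delta_n\to0$ slowly enough, the set $\Lambda$ of those $n$ for which
$\|B_j\omega_j(n)\|\le\delta_n\|\omega_j(n)\|$, $j=1,\dots,\mu$, has
density one. By Lemmas \ref{regular} and \ref{criterion}, it is admissible.
\end{proof}

The last lemma of this section is algebraic, and in it $\Sigma$ is any set
of $k$ nonzero points.

\begin{lem}\label{algebra}
Let $W\subset\mathcal E(\Sigma)$ be finite dimensional, with
$\partial W\subset W$, and put $\ell=\dim(W+SW)-\dim W$. There is a monic
polynomial $q$, with all its zeros in $\Sigma$, that has the following
properties.
\begin{itemize}
\item[i)] The number $r=\dim W-\deg q$ satisfies $0\le r\le\ell(k-1)$.
\item[ii)] If $Q$ is a polynomial and, for some fixed $s$, $(Q(S)v)_s=0$
for all $v\in W$, then $q$ divides $Q$.
\item[iii)] If $\ell=1$, then $q(S)W$ is spanned by $w,Sw,\dots,S^{r-1}w$,
where $w_s=\sum_{\xi\in\Sigma}c_\xi\xi^{-s}$ and at least $r+1$ of the
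constants $c_\xi$ are nonzero.
\end{itemize}
\end{lem}

\begin{proof}
Since $e^{-\partial}W=W$, we have $SW=MW$. Consider the decreasing chain of
$\partial$-invariant spaces
\[
W^{(i)}=\{v: v,Mv,\dots,M^iv\in W\},\qquad i\ge0 .
\]
The map $v\mapsto M^iv+W$ sends $W^{(i-1)}$ into $(W+MW)/W$ and has kernel
$W^{(i)}$. So each step of the chain has codimension at most $\ell$. The
operator $M$ is annihilated by $\prod_{\xi\in\Sigma}(z-\xi)$, which has
degree $k$. Therefore $W'=W^{(k-1)}$ is invariant under $M$. Its
codimension in $W$ is at most $\ell(k-1)$.

Being invariant under $M$, $W'$ is the sum of its intersections with the
spaces $\mathcal E(\{\xi\})$. Being invariant under $\partial$, each
intersection has the form $\{p(s)\xi^{-s}:\deg p<j_\xi\}$. Thus
$W'=\ker q(S)$, where $q=\prod(z-\xi)^{j_\xi}$, and i) holds. If $Q$ is as
in ii), then $Q(S)W'=0$ because $W'$ is invariant under $S^{\pm1}$. This
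implies that $q$ divides $Q$.

Let $\ell=1$, so that $r\ge1$. Once two consecutive terms of the chain
coincide they are $M$-invariant, and the chain stops. Hence $W^{(r)}=W'$,
and each earlier step has codimension $1$. Take
$v\in W^{(r-1)}\setminus W'$. Then $M^iv\in W^{(r-1-i)}\setminus W^{(r-i)}$
for $0\le i<r$, and $M^rv\notin W$. So $v,\dots,M^rv$ are linearly
independent modulo $W'$, and the first $r$ of them span $W/W'$. The
nilpotent operator $\partial$ acts on the line $W^{(r-1)}/W'$, whence
$\partial v\in W'$. Therefore $w=q(S)v$ satisfies $\partial w=0$; that is,
$w_s=\sum c_\xi\xi^{-s}$ and $M^iw=S^iw$ for all $i$. Finally,
$w,\dots,M^rw$ are linearly independent, so at least $r+1$ of the $c_\xi$
are nonzero.
\end{proof}

\section{Simultaneous approximation}\label{simult}

Two remarks link limit spaces with denominators. Let $W$ be a limit space
of a subspace $U\subset V$ along $\Lambda'$, and let $s\in\mathbb Z$. If
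$Q_{n+s}\to Q$, $n\in\Lambda'$, then passing to the limit in
$[Q_{n+s}h_n]_{n+s}=0$ we obtain
\begin{equation}\label{limorth}
(Q(S)v)_s=0,\qquad v\in W .
\end{equation}

Next, let $W$ be a sum of limit spaces of subspaces of $V$, all along the
same set $\Lambda'$. Every element of $W+SW$ is a limit of shifted
coefficient sequences of functions from $V+zV$. This last space is spanned
by the functions $z^if_j$, $0\le i\le m_j$. So any $|\mathbf m|+d+1$ of its
elements satisfy a linear relation, and such relations, once normalized,
persist in the limit along a subsequence. Therefore
\begin{equation}\label{rank}
\dim(W+SW)\le|\mathbf m|+d .
\end{equation}

\subsection{Proof of Theorem \ref{main}}

No nontrivial combination is entire, so $\dim V=|\mathbf m|$. The spaces
$V_\rho$ decrease with $\rho$. Hence the radii of convergence of the nonzero
elements of $V$ take finitely many values $\rho_1<\dots<\rho_N$. Choose a
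complement $U_i$ of $V_{\rho_i}^+$ in $V_{\rho_i}$. Then
$V=U_1\oplus\dots\oplus U_N$, and every nonzero element of $U_i$ has radius
of convergence $\rho_i$. The set $\Sigma_i$ of system singularities of
modulus $\rho_i$ consists of the singular points on that circle of the
elements of a basis of $U_i$. These points are isolated, so $\Sigma_i$ is
finite. For each system singularity $\xi$ with $\tau(\xi)\ge1$, choose also
a complement $U_\xi$ of $V_{|\xi|}^+$ in $V_\xi$.

Part b) of Theorem \ref{admissible} applies to each $U_i$, with the set
$\Sigma_i$, and to each $U_\xi$, with the set $\{\xi\}$. Let $\Lambda$ be
the intersection of the finitely many admissible sets so obtained. It has
density one and does not depend on the choice of the denominators.

Suppose that $Q_n\to Q$ along an infinite subset of $\Lambda$; note that
$Q\not\equiv0$. Passing to a smaller subset, we may assume that all the
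spaces $U_i$ and $U_\xi$ have $\partial$-invariant limit spaces $W_i$ and
$W_\xi$. They all satisfy \eqref{limorth} with $s=0$.

Lemma \ref{algebra}, applied to $W_\xi$ with $k=1$, shows that
$(z-\xi)^{\tau(\xi)}$ divides $Q$. This proves a). In particular, if the
$i$-th circle is resolved, $Q$ has at least $\dim U_i$ zeros in $\Sigma_i$.

Put $\ell_i=\dim(W_i+SW_i)-\dim W_i\ge0$. The spaces $\mathcal E(\Sigma_i)$
are $S$-invariant and their sum is direct. So \eqref{rank}, applied to
$W_1\oplus\dots\oplus W_N$, gives
\[
\ell_1+\dots+\ell_N\le d .
\]
If the $i$-th circle is not resolved, $\Sigma_i$ has at most $\kappa$
points. By Lemma \ref{algebra}, $Q$ then has at least
$\dim U_i-\ell_i(\kappa-1)$ zeros in $\Sigma_i$. Adding over all the circles
we get b).

Finally, let $\sum\tau(\xi)=|\mathbf m|$. By a), every limit point is a
nonzero multiple of $\prod(z-\xi)^{\tau(\xi)}$, for any choice of the
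denominators. This gives the convergence of the monic denominators. If for
infinitely many $n\in\Lambda$ there were two linearly independent
denominators, we could choose $Q_n$ with $Q_n(0)=0$ for those $n$. Some
limit point would then vanish at $0$, which is impossible.\hfill$\Box$

\subsection{Convergence of the approximants}

Fix $j$ and put $\mathcal Q=\mathcal Q_{m_j}(f_j)$. Since
$\deg(\mathcal QP_{n,j})\le n$, condition a.2) shows that
$\mathcal QP_{n,j}$ is the Taylor polynomial of degree $n$ of
$Q_n\mathcal Qf_j$. The latter functions are holomorphic and locally
uniformly bounded in $D_{m_j}(f_j)$. By Cauchy's estimates, for each compact
$K\subset D_{m_j}(f_j)$,
\begin{equation}\label{cauchy}
\limsup_{n\to\infty}\|Q_n\mathcal Qf_j-\mathcal QP_{n,j}\|_K^{1/n}
\le\frac{\|z\|_K}{R_{m_j}(f_j)} .
\end{equation}
Hence, if $Q_n\to Q$ along a subsequence, $P_{n,j}/Q_n$ tends to $f_j$ along
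it with geometric rate on compact subsets of $D_{m_j}(f_j)$ that avoid the
zeros of $Q\mathcal Q$. Also, $\mathcal QP_{n,j}$ tends to $Q\mathcal Qf_j$.
As $\mathcal Qf_j$ does not vanish at the zeros of $\mathcal Q$, we conclude
that $\mathcal Q$ divides $Q$.

\begin{proof}[Proof of Theorem \ref{pade}]
Put $\rho=R_m(f)$, $\mathcal Q=\mathcal Q_m(f)$, $F=\mathcal Qf$, and
$\mu=m-\nu$. Consider the subspace
\[
U=\{pF:\deg p<\mu\}\subset V .
\]
The function $F$ is holomorphic for $|z|<\rho$. It cannot be meromorphic
with fewer than $\mu$ poles in a larger disk, because $f$ would have fewer
than $m$ poles there. Thus $R_0(F)=\dots=R_{\mu-1}(F)=\rho$, and every
nonzero element of $U$ has radius of convergence $\rho$.

Hadamard's theorem \cite{Had} states that
\[
\limsup_{n\to\infty}
\left|\det\big([F]_{n+i+j}\big)_{i,j=0}^{\mu-1}\right|^{1/n}
=\frac1{R_0(F)\cdots R_{\mu-1}(F)} .
\]
Up to sign and a shift of $n$, this is the determinant in \eqref{caso} for
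the basis $F,zF,\dots,z^{\mu-1}F$. So, by Theorem \ref{admissible}, there is
an admissible set $\Lambda$ for $U$. If the singular points are isolated,
there is one of density one.

Let $Q_n\to Q$ along a subset of $\Lambda$. We may assume that $U$ has a
$\partial$-invariant limit space $W$ along this subset. Since
$\dim(U+zU)=\mu+1$, the argument that led to \eqref{rank} gives
$\ell\le1$ in Lemma \ref{algebra}. Let $q$ and $r\le k-1$ be as in that
lemma. Both $q$ and $\mathcal Q$ divide $Q$, and they have no common zeros.
Therefore $Q=\mathcal QqT$ with $\deg T\le r$.

If $r=0$, there is nothing more to prove. Otherwise $\ell=1$, and
\eqref{limorth} together with part iii) of the lemma gives
\[
0=\big(T(S)\mathcal Q(S)S^jw\big)_0
=\sum_{\xi\in\Sigma}c_\xi\mathcal Q(\xi)\,\xi^jT(\xi),\qquad0\le j<r .
\]
This is \eqref{model}, with $c_\xi\mathcal Q(\xi)$ in place of $c_\xi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conv}]
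Parts i) and iii), and the case $k=1$ of ii), follow from Theorem
\ref{pade} and \eqref{cauchy}. Let $k=2$. We keep the previous notation and
fix a subset $\Lambda'$ of $\Lambda$ along which $U$ has a
$\partial$-invariant limit space $W$. If $r=0$, the limit points of
$\{Q_n\}_{n\in\Lambda'}$ have no zeros in $\Omega$, and we are done.

Let $r=1$ and put $\tilde w=\mathcal Q(S)w$. The sequence
$\rho^s|\tilde w_s|$ is bounded and is not identically zero. Given
$\varepsilon\in(0,1)$, choose $s$ such that
\[
\rho^{s-1}|\tilde w_{s-1}|\ge(1-\varepsilon)\sup_{i\in\mathbb Z}
\rho^i|\tilde w_i| .
\]
By \eqref{limorth}, every limit point of $\{Q_{n+s}\}_{n\in\Lambda'}$ has the
form $\mathcal QqT$, where $\deg T\le1$ and $(T(S)\tilde w)_s=0$. So $T$ is
a nonzero multiple of $\tilde w_{s-1}-\tilde w_sz$, which has no zeros in
$|z|<(1-\varepsilon)\rho$. Let $\varepsilon\to0$. By a diagonal process and
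Hurwitz's theorem, some subsequence of $\{Q_n\}$ tends to a nonzero
polynomial without zeros in $\Omega$. Now apply \eqref{cauchy}.
\end{proof}

We close with two examples concerning Theorem \ref{main}. The first shows
that the factor $d$ in b) is needed. Let
\[
[f_j]_n=n^{j-1}\big(2+(-1)^n\big),\quad j=1,\dots,d,\qquad
\mathbf m=(1,\dots,1).
\]
The system singularities are $\pm1$, and $\kappa=2$. From \eqref{orth} one
finds that $Q_n$ is a multiple of $2(1-z)^d-(-1)^n(1+z)^d$. All its $d$
zeros stay away from $\pm1$.

The second shows that, in contrast with Theorem \ref{pade}, for systems one
cannot omit the assumption that the singular points are isolated. Let
$\mathbf m=(1,1)$ and
\[
f_1=\sum_{j\ge0}\Big(\frac{z+z^2}2\Big)^{16^j},\qquad
f_2=\sum_{j\ge0}\Big(\frac{z+z^2}2\Big)^{4\cdot16^j}.
\]
By Hadamard's gap theorem, every nontrivial combination has the lemniscate
$|z+z^2|=2$ as its natural boundary. Thus $z=1$ is the only system
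singularity. However, for each large $n$, one of the two series has
vanishing coefficients at $n-2$, $n-1$, and $n$. So \eqref{orth} imposes at
most one condition on $Q_n$, and we may choose $Q_n$ to vanish at any
prescribed point.

Our results do not determine how the zeros are shared among the singular
points of a circle that is not resolved, nor how fast they converge. It is
natural to ask whether that speed measures the strength of a singularity,
in the way that a geometric rate identifies the poles in Theorem A.

\end{document}
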